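\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\begin{document}

\title{Distributive lattices in optimal space with $O(\log\log n)$-time meets and joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\noindent
{\small {\bf Abstract:}
Let $L$ be a distributive lattice with $n$ elements, and let $D(n)$ be the number of such lattices up to isomorphism. It is known that $0.87n<\log D(n)<1.26n$ for large $n$ (logarithms are in base two). We study how to store $L$ so as to answer three questions on a pair of elements: (1) what are their meet and their join; (2) is one below the other; (3) what is their distance in the cover graph. The best previous data structure for meets and joins, due to Munro and Sinnamon, takes $O(n\log n)$ bits and $O(\log n)$ time. The same authors encode $L$ in $\frac{10}{7}n+O(\log n)$ bits, but without fast queries. This leaves open whether linear space is compatible with fast queries.

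We show that it is, even with the best possible leading term. Our data structure occupies $\log D(n)+o(n)$ bits and answers all three questions in $O(\log\log n)$ worst-case time. It is built deterministically in polynomial time. It uses the additive hashing of sets that Belazzougui, Kolpakov and Raffinot applied to text fingerprints.}

\section{Introduction}

An {\em ideal} of a finite poset $P$ is a subset that contains, with each of its elements, all smaller ones. The ideals form a distributive lattice in which meet is intersection and join is union. By Birkhoff's theorem~\cite{Bir}, every finite distributive lattice arises in this way from the poset of its join-irreducible elements. Throughout, $L$ is the lattice of ideals of $P$ and $n=|L|$.

\begin{definition}
A {\em representation} of $L$ consists of a bit string and of a bijection, chosen by the builder, between $L$ and the {\em labels} $1,\ldots,n$. A query algorithm receives and returns labels, and it can read only the bit string.
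\end{definition}

\noindent
Given the labels of two elements $x$ and $y$, we want to solve three problems:
\begin{enumerate}
\item Find the labels of $x\wedge y$ and $x\vee y$;
\item Decide whether $x\le y$;
\item Find the distance between $x$ and $y$ in the cover graph of $L$.
\end{enumerate}

Distributive lattices describe the solution sets of several classical problems, such as stable matchings~\cite{GI} and minimum $s$--$t$ cuts~\cite{PQ}. Ern\'e, Heitzig and Reinhold~\cite{EHR} proved that $1.84^n<D(n)<2.39^n$ for large $n$. The answers to Problem~1 determine $L$ up to isomorphism, so a representation needs $\log D(n)-O(1)=\Theta(n)$ bits in the worst case.

The ideal tree of Habib and Nourine~\cite{HN} solves Problem~1 with $O(n\log n)$ bits in $O(|P|)$ time, where $|P|$ can be $n-1$. Munro and Sinnamon~\cite{MS} reduced the time to $O(\log n)$ in the same space. They also gave an encoding of $\frac{10}{7}n+O(\log n)$ bits that is decompressed in $O(n\log n)$ time. Theirs is the closest earlier work, and to our knowledge no $O(n)$-bit representation with polylogarithmic query time was known. Structures for wider classes are larger. Arbitrary lattices are stored in $O(n^{3/2})$ words in~\cite{MSS}. The distance oracle of~\cite{BDH} for median graphs, which applies to Problem~3, has polylogarithmic query time and uses polylogarithmic space per vertex.

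We solve the three problems in $O(\log\log n)$ time with $\log D(n)+o(n)$ bits. This settles the space complexity up to lower-order terms and improves the query time exponentially. The space drops to $o(n)$ bits when $|P|=o(n/\log\log n)$. Table~\ref{tab} compares the bounds. We do not prove that the query time is optimal; whether it can be made constant remains open.

\begin{table}
\centering
\begin{tabular}{|l|l|l|}
\hline
Solution & Space (bits) & Query time\\
\hline
prev.~\cite{HN} & $O(n\log n)$ & $O(|P|)$\\
\hline
prev.~\cite{MS} & $O(n\log n)$ & $O(\log n)$\\
\hline
prev.~\cite{MS} (encoding) & $\frac{10}{7}n+O(\log n)$ & full decompression\\
\hline
Theorem~\ref{th:main} & $\log D(n)+o(n)\le 1.26n$ & $O(\log\log n)$\\
\hline
Theorem~\ref{th:main} & $O(|P|\log\log n)+o(n)$ & $O(\log\log n)$\\
\hline
\end{tabular}
\caption{Earlier and new bounds for Problem 1 (meets and joins), for large $n$.}
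\label{tab}
\end{table}

Our hashing of sets comes from text fingerprinting. A fingerprint is the set of letters of a substring, and every nonempty fingerprint is a smaller one plus a letter. Belazzougui, Kolpakov and Raffinot~\cite{BKR} name each fingerprint by an additive hash value and store a {\em backtracking function}, which maps a name to a letter that can be removed. Subtracting the hash of that letter gives the next name, so no set is ever stored explicitly. Ideals have the same closure property, but removing one element at a time is too slow for us. Our tables resemble a backtracking function, but they depend on two ideals and return an antichain on which these differ. Everything comparable with this antichain is then removed at once. On a sparse sample of $P$, the size of the antichain can double at each step while the tables stay sublinear.

Several other ingredients are borrowed. Describing many sets by one list of changes also comes from fingerprinting~\cite{DSST,BKR}. Representing a range by its integer with the most trailing zeros is used in~\cite{BBPV}, and binary search on prefix lengths in~\cite{Wil}. Cutting an object into small pieces with few shared elements follows Frederickson~\cite{Fre}. Storing the pieces by their index in a catalogue, which gives the optimal leading term without knowing its value, follows~\cite{HKL,BF}.

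Section~\ref{tools} collects the tools. Section~\ref{sample} computes meets and joins on a sample of $P$. Section~\ref{cut} cuts $L$ into small intervals, and Section~\ref{rep} combines the two into the final representation.

We work on a word RAM with words of $\Theta(\log n)$ bits and constant-time arithmetic. We assume that $n$ exceeds a suitable constant, and we make no attempt to optimize exponents. We fix
$$\lambda=\lceil\log n\rceil,\qquad b=\lceil 20\log\lambda\rceil,\qquad B=2^b,$$
so that $\lambda^{20}\le B\le2\lambda^{20}$. The target query time is $O(\log\lambda)$.

\section{Tools}
\label{tools}

We need three kinds of tools: additive hash functions, elementary facts on posets, and a few succinct data structures.

\subsection{Hash Functions}

We use the hash functions of~\cite[Lemma 1]{BKR} in the following form.

\begin{lemma}
\label{lem:hash}
Given $N$ distinct subsets of $\{0,\ldots,\sigma-1\}$, one can find, in time polynomial in $N$ and $\sigma$, a prime $q=O(N^2\sigma)$ and a residue $a$ such that $h(S)=\sum_{i\in S}a^i\bmod q$ takes distinct values on them.
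\end{lemma}
\begin{proof}
Take a prime $q>N^2\sigma$ with $q=O(N^2\sigma)$. Two of the sets collide only if $a$ is a root of a nonzero polynomial of degree less than $\sigma$. Fewer than $q$ residues are excluded, and we can try them all. \qed
\end{proof}

\noindent
For disjoint sets, $h(S\cup S')=h(S)+h(S')$. All arithmetic on hash values is modulo $q$.

\subsection{Posets}

\subsubsection{Chains and Antichains}
Subsets of $P$ carry the induced order. We write $\nu(X)$ for the number of ideals of $X$. An ideal is determined by its set of maximal elements, so $\nu(X)$ also counts the antichains of $X$, including the empty one. In particular $P$ has $n$ antichains, $|P|<n$, and the width $w$ of $P$ is at most $\lambda$. By Dilworth's theorem~\cite{Dil}, $P$ is the disjoint union of $w$ chains $C_1,\ldots,C_w$, which we fix. An ideal meets each chain in a prefix, whose end we call its {\em cut} on that chain.

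We write ${\downarrow}X$ and ${\uparrow}X$ for the downward and upward closures of $X$, and $\inc(X)$ for the set of elements of $P$ that are comparable with no element of $X$. Every element is comparable with itself. Two facts follow directly from the definitions.
\begin{description}
\item[(F1)] The elements of $C_c\cap\inc(X)$ are consecutive in $C_c$.
\item[(F2)] If $u$ and $v$ are ideals of the same poset, no element of $u\setminus v$ is comparable with an element of $v\setminus u$.
\end{description}

\subsubsection{Intervals and Splits}
A nonempty set of ideals $x$ defined by conditions of the forms $p\in x$ and $p\notin x$ is an {\em interval} $\{x\in L:\lo\subseteq x\subseteq\hi\}$. We call $\lo$ its {\em bottom} and $F=\hi\setminus\lo$ its set of {\em free} elements. The map $x\mapsto x\cap F$ is an isomorphism from the interval onto the lattice of ideals of $F$.

To {\em split} the interval on $p\in F$ is to separate the ideals that avoid $p$ from those that contain it. The two parts are intervals, with free sets $F\setminus{\uparrow}p$ and $F\setminus{\downarrow}p$. The next lemma is the central element theorem of Linial and Saks, whose constant $(3-\log5)/4$ exceeds $1/6$.

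\begin{lemma}[\cite{LS}]
\label{lem:LS}
Every nonempty finite poset has an element that belongs to at least $1/6$ and at most $5/6$ of its ideals.
\end{lemma}

\subsection{Succinct Data Structures}

\begin{lemma}[\cite{FKS}]
\label{lem:dict}
A dictionary of $N$ entries, with keys and values of $O(\lambda)$ bits, can be stored in $O(N\lambda)$ bits so that a lookup takes constant worst-case time. It can be built deterministically in polynomial time.
\end{lemma}

\begin{lemma}[\cite{RRS}]
\label{lem:rrr}
A bit vector of length $N$ with $k$ ones can be stored in $\log\binom Nk+O(N\log\log N/\log N)$ bits with constant-time rank and select.
\end{lemma}

A {\em digit vector} is a sequence of $w$ integers of $b$ bits each. We cut it into {\em chunks} of $\lfloor\lambda/(4b)\rfloor$ consecutive digits, the last one possibly shorter. There are $O(\log\lambda)$ chunks, each of at most $\lambda/4$ bits.

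By a {\em lookup table} we mean a table with an index of at most $(\frac12+o(1))\lambda$ bits and entries of $O(\lambda)$ bits. We use a constant number of them, so they take $n^{1/2+o(1)}$ bits together.

\begin{lemma}
\label{lem:changes}
Consider a digit vector and a list of $T$ changes, each adding $1$ or $-1$ to one digit. They can be stored in $O((T+\lambda)\log\lambda)$ bits, plus a lookup table common to all lists, so that the vector after any given number of changes is obtained in $O(\log\lambda)$ time.
\end{lemma}
\begin{proof}
Cut the list into windows of $\lambda$ changes and store the vector at the start of each window. Describe a change by its time within the window, its sign and the offset of its digit within a chunk. This takes $O(\log\lambda)$ bits.

Group the changes of a window by chunk, and cut each group into packets of $\lfloor\lambda/4\rfloor$ bits, padding where necessary. A window yields $O(\log\lambda)$ packets, which we store with their chunk numbers in a record of fixed length $O(\lambda\log\lambda)$.

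The lookup table receives a chunk, a packet and a time $t$. It applies, modulo $B$, the changes of the packet that have time at most $t$. A query makes one lookup for each packet of one window. \qed
\end{proof}

\section{Faster Meets and Joins on a Sample}
\label{sample}

In this section we select a sparse subset $Q$ of $P$ and compute meets and joins of the traces $x\cap Q$. The inputs and outputs are hash values.

\subsection{The Sample}

Give each chain $C_c$ a shift $s_c\in[0,2^\lambda)$, and give its $i$-th element the {\em position} $s_c+i$, for $i\ge1$. The {\em level} of an element is the largest $\ell$ such that $2^\ell$ divides its position. Levels lie between $0$ and $\lambda$.

Put $\ell_0=b$ and $\ell_{j+1}=\ell_j+\lfloor\ell_j/8\rfloor$, and let $J$ be the first index with $\ell_J\ge\lambda$. Then $J=O(\log\lambda)$. For $j<J$, let $Q_j$ be the set of elements of level at least $\ell_j$. Put $Q_J=\emptyset$, $Q=Q_0$ and $t_j=2^{\ell_{j+1}-\ell_j}\le2^{\ell_j/8}$. For all shifts we have:
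\begin{description}
\item[(F3)] A run of consecutive elements of $C_c$ that avoids $Q$ has fewer than $B$ elements. A run of consecutive elements of $C_c\cap Q_j$ that avoids $Q_{j+1}$ has at most $t_j$ elements.
\end{description}
For $j=J-1$ the second statement holds because $|C_c|<2^{\ell_J}$.

Below, $\gamma$ always denotes an antichain. Define
$$W_j=\sum_{\emptyset\ne\gamma\subseteq Q_j}2^{3\ell_j|\gamma|/4},\qquad Z=\sum_{p\in P}\bigl(\nu(Q\cap\inc(p))-1\bigr).$$
The next lemma lets us spend, on each sampled antichain, space exponential in its size.

\begin{lemma}
\label{lem:shift}
Shifts with $Z+\sum_{j<J}W_j\le n/\lambda^4$ can be found deterministically in polynomial time.
\end{lemma}
\begin{proof}
Draw the shifts independently and uniformly. The elements of an antichain lie on distinct chains, so $\Pr[\gamma\subseteq Q_j]=2^{-\ell_j|\gamma|}$. As $P$ has $n$ antichains, $\mathbb E[W_j]\le n2^{-\ell_j/4}\le n/\lambda^5$.

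The quantity $Z$ counts the pairs $(\gamma,p)$ with $|\gamma|\ge2$, $p\in\gamma$ and $\gamma\setminus\{p\}\subseteq Q$. Hence $\mathbb E[Z]\le n\max_{g\ge2}gB^{1-g}=2n/B$.

The total expectation is at most $(J+1)n/\lambda^5\le n/\lambda^4$. Conditional expectations are explicit sums over the $n$ antichains. We can therefore fix the shifts one at a time, trying all $2^\lambda<2n$ values, without increasing the expectation. \qed
\end{proof}

\subsection{Backtracking by Batches}

Order $Q$ by decreasing level, breaking ties in a fixed way. We call this the {\em priority order}. For $X\subseteq Q$, the {\em greedy list} $G(X)$ is empty if $X$ is empty. Otherwise it is the first element $p$ of $X$, followed by $G(X\cap\inc(p))$. Its elements form an antichain, and every element of $X$ is comparable with one of them. Since $Q_j$ is an initial segment of the priority order, $G(X\cap Q_j)$ is a prefix of $G(X)$.

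\begin{definition}
For an antichain $A\subseteq Q$, put $I(A)=Q\cap\inc(A)$. A {\em state} is a pair $(A,u)$ in which $u$ is an ideal of $I(A)$. A {\em batch} of this state is a nonempty prefix, of length at most $|A|+1$, of $G(u\triangle v)$ for some ideal $v$ of $I(A)$.
\end{definition}

\noindent
Here $\triangle$ is the symmetric difference. A batch is sorted by priority, so we identify it with its set of elements. To a state we associate the antichain $\gamma=A\cup\max(u)$. Each $\gamma$ is associated with at most $2^{|\gamma|}$ states.

\begin{lemma}
\label{lem:batch}
A state $(A,u)$ has at most $(3\lambda^2)^{|A|+1}$ batches.
\end{lemma}
\begin{proof}
Suppose that a prefix $E'$ of a batch is known, and let the next element $p$ lie on $C_c$. Consider the chain $K=C_c\cap I(A\cup E')$. The set $K\cap(u\triangle v)$ is a run of $K$ adjacent to the cut of $u$, and $p$ has maximum level in this run.

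Between two integers of equal level there is an integer of larger level. If the run had two elements of maximum level, the element at such a position would lie in $Q$, hence in $K$ by (F1), and hence in the run. This is impossible. So $p$ is the element of $K$ of its level that is nearest to the cut of $u$ on its side.

Thus $p$ is determined by a chain, a level and a side. Adding one option for ending the batch gives $2w(\lambda+1)+1\le3\lambda^2$ options per step. \qed
\end{proof}

We cannot store the batch of every pair $(u,v)$. We store it only for pairs that agree on the next sparser sample.

\begin{definition}
For $j<J$, a {\em close pair of index $j$} is a triple $(A,u,v)$ in which $A\subseteq Q_j$ is an antichain, $u\ne v$ are ideals of $Q_j\cap\inc(A)$, and $u\cap Q_{j+1}=v\cap Q_{j+1}$.
\end{definition}

\begin{lemma}
\label{lem:close}
There are at most $W_j$ close pairs of index $j$.
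\end{lemma}
\begin{proof}
All closures in this proof are taken in $X=Q_j\cap\inc(A)$. Let $\alpha$ be a largest antichain of $u\triangle v$, and put $m=(u\cap v)\cup{\downarrow}\alpha$. Then $m$ is an ideal of $X$ with $u\cap v\subseteq m\subseteq u\cup v$. No element of $\alpha$ lies below an element of $u\cap v$, so $\alpha\subseteq\max(m)$. We count the close pairs that lead to a given $(A,m)$.

We have
$$u=\bigl(m\setminus{\uparrow}\min(m\setminus u)\bigr)\cup{\downarrow}\max(u\setminus m),$$
and likewise for $v$. Thus $(u,v)$ is determined by four antichains of $u\triangle v$, each of size at most $|\alpha|\le|\max(m)|$.

On each chain, $u\triangle v$ is a run that avoids $Q_{j+1}$, and the cut of $m$ lies inside this run or at one of its ends. By (F1) and (F3), the run lies among the $t_j$ elements of $X$ on either side of that cut. So the four antichains are drawn from a set of at most $2wt_j$ elements that depends only on $(A,m)$. This leaves at most $(3\lambda t_j)^{4|\max(m)|}$ pairs.

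The antichain $\gamma=A\cup\max(m)\subseteq Q_j$ is nonempty and arises from at most $2^{|\gamma|}$ choices of $(A,m)$. It therefore accounts for at most $(162\lambda^4t_j^4)^{|\gamma|}$ close pairs. This is at most $2^{3\ell_j|\gamma|/4}$, because $t_j^4\le2^{\ell_j/2}$ and $162\lambda^4\le\lambda^5\le2^{\ell_j/4}$. \qed
\end{proof}

We now define three backtracking functions. For a fixed $A$ and $X\subseteq I(A)$, let $N(X)$ be the set of elements of $I(A)$ that are comparable with some element of $X$.
\begin{enumerate}
\item $\textsc{Restrict}(A,u,j)$, for a state $(A,u)$ and $j<J$, is $h(u\cap Q_j)$.
\item $\textsc{Batch}(j,A,u,v)$, for a close pair of index $j$, is $h(E)$. Here $E$ consists of the first $|A|+1$ elements of $G(u\triangle v)$, or of the whole list if it is shorter.
\item $\textsc{Peel}(A,u,E)$, for a state $(A,u)$ and one of its batches $E$, consists of
\begin{align*}
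\mathit{all}(u)&=h(u\cap N(E)),\\
\mathit{in}(u)&=h(u\cap N(E\cap u)),\\
\mathit{out}(u)&=h(u\cap N(E\setminus u)),
\end{align*}
and of two sets of chains, stored as $w$-bit masks. A chain is in $\mathit{above}(u)$ if it meets $u\cap{\uparrow}(E\cap u)$. It is in $\mathit{below}(u)$ if it meets $(I(A)\setminus u)\cap{\downarrow}(E\setminus u)$.
\end{enumerate}

By Lemma~\ref{lem:batch}, a nonempty $\gamma\subseteq Q$ accounts for at most
$$2^{|\gamma|}\bigl(J+(3\lambda^2)^{|\gamma|+1}\bigr)\le\lambda^{15|\gamma|}\le2^{3\ell_0|\gamma|/4}$$
entries of \textsc{Restrict} and \textsc{Peel}. The empty antichain accounts for $O(\lambda^2)$ entries. By Lemmas~\ref{lem:shift} and~\ref{lem:close}, the three functions have $O(n/\lambda^4)$ entries in total.

We number the elements of $P$ and choose $h$, by Lemma~\ref{lem:hash}, to be injective on the following $O(n)$ sets: the antichains of $Q$, and the sets $u\cap Q_j$ for all states $(A,u)$ and all $j<J$. These include every set that occurs as an argument above. We replace each such argument by its hash value and apply Lemma~\ref{lem:dict}. The functions then take $O(n/\lambda^3)$ bits.

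\subsection{The Backtracking Query}

Let $x,y\in L$, and suppose that $h(x\cap Q)$ and $h(y\cap Q)$ are given. The algorithm below handles the sets $A$, $u$, $v$ and $E$ only through their hash values. It starts with $j=J-1$, $A=\emptyset$, $u=x\cap Q$, $v=y\cap Q$, $g=0$ and $S^+=S^-=\emptyset$, and repeats these steps:
\begin{enumerate}
\item Obtain $h(u\cap Q_j)$ and $h(v\cap Q_j)$ from \textsc{Restrict}.
\item If they are equal, stop when $j=0$, and otherwise decrease $j$ and return to step~1.
\item Obtain $h(E)=\textsc{Batch}(j,A,u\cap Q_j,v\cap Q_j)$. Read $\textsc{Peel}(A,u,E)$ and $\textsc{Peel}(A,v,E)$.
\item Add $\mathit{in}(v)-\mathit{out}(u)$ to $g$. Add $\mathit{below}(u)\cup\mathit{above}(v)$ to $S^+$, and $\mathit{below}(v)\cup\mathit{above}(u)$ to $S^-$.
\item Subtract $\mathit{all}(u)$ from $h(u)$ and $\mathit{all}(v)$ from $h(v)$. Add $h(E)$ to $h(A)$.
\end{enumerate}

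\begin{lemma}
\label{lem:query}
The algorithm stops in $O(\log\lambda)$ time. At that point $g=h((y\setminus x)\cap Q)$, $S^+$ is the set of chains that meet $(y\setminus x)\cap Q$, and $S^-$ is the set of chains that meet $(x\setminus y)\cap Q$.
\end{lemma}
\begin{proof}
We maintain the following invariant: $A\subseteq Q_j$ is an antichain, $u=x\cap I(A)$, $v=y\cap I(A)$, and $u$ and $v$ agree on $Q_{j+1}$. It holds initially, and step~2 preserves it because $h$ is injective on the sets compared.

At step~3, $(A,u\cap Q_j,v\cap Q_j)$ is a close pair. The list $E$ is a prefix of $G((u\triangle v)\cap Q_j)$, hence of $G(u\triangle v)$. It is therefore a batch of both $(A,u)$ and $(A,v)$, and all lookups are defined. Since $E\subseteq Q_j\cap\inc(A)$ and $I(A\cup E)=I(A)\setminus N(E)$, step~5 preserves the invariant.

If $|E|=|A|+1$, then step~5 doubles $|A|+1$. This happens at most $\log(w+1)$ times. Otherwise $E$ is the whole list $G((u\triangle v)\cap Q_j)$. The new $u$ and $v$ then agree on $Q_j$, and the next iteration stops or decreases $j$. So there are $O(J+\log(w+1))=O(\log\lambda)$ iterations, each taking constant time.

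Now consider step~4, and put $E^+=E\cap v=E\setminus u$. By (F2), $N(E\cap u)$ avoids $v\setminus u$, and $N(E^+)$ avoids $u\setminus v$. The part of $v\setminus u$ removed in this iteration is thus
$$R=(v\setminus u)\cap N(E)=(v\cap N(E^+))\setminus(u\cap N(E^+)),$$
and $u\cap N(E^+)\subseteq v\cap N(E^+)$. Hence $h(R)=\mathit{in}(v)-\mathit{out}(u)$.

An element of $I(A)\cap{\downarrow}E^+$ belongs to $v$, so it lies in $R$ exactly when it is not in $u$. An element of $I(A)\cap{\uparrow}E^+$ does not belong to $u$, so it lies in $R$ exactly when it is in $v$. The chains that meet $R$ are therefore those of $\mathit{below}(u)\cup\mathit{above}(v)$.

When the algorithm stops we have $u=v$, so the sets $R$ of all iterations partition $(y\setminus x)\cap Q$. This proves the claims for $g$ and $S^+$. The claim for $S^-$ is symmetric. \qed
\end{proof}

Finally, $h(x\cap y\cap Q)=h(y\cap Q)-g$ and $h((x\cup y)\cap Q)=h(x\cap Q)+g$. We have proved:

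\begin{theorem}
\label{th:sample}
There is a data structure of $O(n/\lambda^3)$ bits which, given $h(x\cap Q)$ and $h(y\cap Q)$ for $x,y\in L$, returns $h(x\cap y\cap Q)$, $h((x\cup y)\cap Q)$, $S^+$ and $S^-$ in $O(\log\log n)$ worst-case time.
\end{theorem}

\section{Cutting the Lattice into Small Intervals}
\label{cut}

We partition $L$ into cells, the cells into blocks, and the blocks into pieces. All of them are intervals. The parameters are
$$M=\lambda^{40},\qquad\tau=\lfloor\lambda^{1/3}\rfloor,\qquad\eta=\lambda^{-2/27}.$$

An {\em edge of direction $p$} is a pair of ideals that differ in the single element $p$. An element is free in an interval exactly when the interval contains an edge of that direction. Given a partition of $L$ into intervals, let $\mu_p$ be the number of parts in which $p$ is free. Let $\chi_p$ be $1$ if some edge of direction $p$ has its ends in different parts, and $0$ otherwise. We measure the sharing between parts by
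$$\Phi=\sum_{p\in P}(\mu_p+\chi_p-1).$$
Every direction has an edge, so every term is nonnegative.

Splitting a part with free set $F$ on $p$ increases $\Phi$ by at most $|F\cap\inc(p)|$. Indeed, $\mu_r$ increases by one for $r\in F\cap\inc(p)$, the sum $\mu_p+\chi_p$ does not increase, and nothing else changes.

\subsection{Cells and Blocks}

A {\em cell} is the set of ideals with a given trace on $Q$. There are $\nu(Q)\le1+W_0=O(n/\lambda^4)$ cells. By (F3), a cell has fewer than $B$ free elements on each chain.

For this partition, an element of $Q$ contributes $0$ to $\Phi$. Let $p\notin Q$, so that $\chi_p=0$. The upper ends of the edges of direction $p$ are the unions of ${\downarrow}p$ with an ideal of $\inc(p)$. Hence $\mu_p=\nu(Q\cap\inc(p))$, and $\Phi\le Z\le n/\lambda^4$.

A cell is {\em large} if it contains more than $M$ ideals. Any other cell is a single block. In a large cell with free set $F$, the {\em code} of an ideal $x$ is the digit vector $(|x\cap F\cap C_c|)_{c\le w}$, read as a string of $wb$ bits with the most significant bit of each digit first. The code determines $x$ within the cell.

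Build the binary trie of these codes, and truncate it at the first nodes that contain at most $M$ ideals. These nodes are the {\em blocks} of the cell. Once the earlier bits are fixed, the next bit compares one digit with a threshold, that is, it tests whether one element belongs to $x$. Each branching of the trie is therefore a split.

At each depth, at most $n/M$ nodes of all the tries contain more than $M$ ideals. The truncated tries thus have $O(wbn/M)$ nodes in total, and each of their splits adds at most $wB$ to $\Phi$. So there are $O(n/\lambda^4)$ blocks, and we still have $\Phi=O(n/\lambda^4)$.

\subsection{Pieces}

A central element gives a balanced split, but it may be incomparable with almost all free elements. The following separator lemma gives up some balance to avoid this.

\begin{lemma}
\label{lem:sep}
Consider an interval with $m$ ideals and a free set $F$ of size $f$, where $m$ exceeds a suitable constant. It has a split on some $p\in F$, whose smaller part contains $s$ ideals, such that:
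\begin{enumerate}
\item $s\ge m^{2/3}/6$;
\item $|F\cap\inc(p)|=O(s^{2/3})$;
\item in each part, the number of ideals times the number of free elements is at most $\frac56mf$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $f\le m^{2/3}$, apply Lemma~\ref{lem:LS} to $F$. Then $s\ge m/6$, and all three claims follow.

Let $f>m^{2/3}$. Incomparable pairs are antichains, so $\sum_{p\in F}|F\cap\inc(p)|\le2m$. Fix a linear extension of $F$. At least $f/4$ elements have rank between $f/4$ and $3f/4$, and one of them, $p$, satisfies
$$|F\cap\inc(p)|\le8m/f\le8\sqrt f.$$
The prefixes of the linear extension are ideals. At least $f/4$ of them contain $p$, and at least $f/4$ avoid it. So $s\ge f/4$, which gives the first two claims. The free elements of either part lie on one side of $p$ in the linear extension or are incomparable with $p$. There are at most $3f/4+8\sqrt f\le5f/6$ of them. \qed
\end{proof}

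We split each block recursively with Lemma~\ref{lem:sep} until all parts have at most $\tau$ ideals. These parts are the {\em pieces}, and the recursion forms the {\em split tree} of the block. Since $mf\le M^2$ at the root, this tree has depth $O(\log\lambda)$.

\begin{definition}
An element $p$ is {\em private} to a piece if that piece contains all edges of direction $p$ and $p$ is not free in any large cell. An element that is private to no piece is {\em public}.
\end{definition}

\noindent
Every element used in a split is public. A private element is free only in its own piece, and the next lemma tells us how it behaves outside.

\begin{lemma}
\label{lem:private}
Let $p$ be private to the piece $\pi$, and let $z\in\pi$ and $x\in L\setminus\pi$. If $z\subseteq x$, then $p\in x$. If $x\subseteq z$, then $p\notin x$.
\end{lemma}
\begin{proof}
Suppose that $z\subseteq x$ and $p\notin x$. Then $p$ is maximal in $x'=x\cup{\downarrow}p$, so $x'$ is an end of an edge of direction $p$ and lies in $\pi$. As $z\subseteq x\subseteq x'$ and $\pi$ is an interval, we get $x\in\pi$, a contradiction. The second claim follows in the same way from $x\setminus{\uparrow}p\subseteq x\subseteq z$. \qed
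\end{proof}

\begin{theorem}
\label{th:cut}
There are $O(\eta n)$ pieces. The number of pairs $(\pi,p)$ with $p$ free in the piece $\pi$ is at most $|P|+O(\eta n)$, and $p$ is public in only $O(\eta n)$ of them.
\end{theorem}
\begin{proof}
A split given by Lemma~\ref{lem:sep} adds one part, and it adds $O(s^{2/3})$ to $\Phi$. We pay for both by charging $O(s^{-1/3})$ to each ideal of the smaller part. For a fixed ideal, the value of $s$ at least halves from one charge to the next, and it is never below $\tau^{2/3}/6$. Its charges thus add up to $O(\tau^{-2/9})=O(\eta)$. So there are $O(\eta n)$ pieces and $\Phi=O(\eta n)$. The number of pairs is $\sum_p\mu_p\le|P|+\Phi$.

If $\mu_p+\chi_p\ge2$, then $\mu_p\le2(\mu_p+\chi_p-1)$, so these elements occur in at most $2\Phi$ pairs. Any other element that occurs in a pair has $\mu_p=1$ and $\chi_p=0$. All its edges lie in one piece, so it is public only if it is free in a large cell. There are at most $wBn/M=O(\eta n)$ such elements. \qed
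\end{proof}

\section{A Space Optimal Lattice Representation}
\label{rep}

\subsection{Overview}

We describe an ideal at three resolutions. Its trace on $Q$ is given by a hash value, its other public elements by a digit vector, and its private elements by its number within a piece.

For $x\in L$, let $d_c(x)$ count the public elements of $x\cap C_c$ that follow the last element of $x\cap C_c\cap Q$. If there is no such last element, all public elements of $x\cap C_c$ are counted. By (F3), $d_c(x)<B$, so $d(x)=(d_1(x),\ldots,d_w(x))$ is a digit vector.

The {\em address} of a public element $p\in C_c\setminus Q$ is the pair $(c,d_c({\downarrow}p))$, which has $O(\log\lambda)$ bits. Suppose that $p$ is free in the cell of $x$. Then $x$ contains exactly those elements of $C_c\cap Q$ that are below $p$, and so
\begin{equation}
\label{eq:test}
p\in x\iff d_c(x)\ge d_c({\downarrow}p).
\end{equation}
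For the same reason, if $x\subseteq x'$ lie in one cell, then $d_c(x')-d_c(x)$ is the number of public elements of $x'\setminus x$ on $C_c$.

A query for $z=x\cap y$ or $z=x\cup y$ has three steps:
\begin{enumerate}
\item Convert the labels of $x$ and $y$ into hash values and digit vectors.
\item Compute $h(z\cap Q)$ and $d(z)$.
\item Find the piece of $z$, and then its label.
\end{enumerate}

\subsection{Labels and Piece Descriptions}

For each $m\le\tau$, list the $D(m)$ posets that have exactly $m$ ideals, up to isomorphism, and number the elements and the ideals of each. These posets have fewer than $\tau$ elements, so the catalogue is built in $2^{O(\tau^2)}=n^{o(1)}$ time.

We identify the free set of each piece with a poset of the catalogue. The {\em description} of a piece with $m$ ideals consists of:
\begin{itemize}
\item the number $m$;
\item the index of its poset in the catalogue, in $\lceil\log D(m)\rceil$ bits;
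\item the number and the address of each of its public free elements.
\end{itemize}
A description has $O(\tau^2)=o(\lambda)$ bits, so it can be part of the index of a lookup table.

Placing one distributive lattice entirely above another gives a distributive lattice, from which both can be recovered if their sizes are known. Hence $D(m)D(m')\le D(m+m')$. The sizes of the pieces add up to $n$, so the catalogue indices take at most $\log D(n)+O(\eta n)$ bits. By Theorem~\ref{th:cut}, the rest of the descriptions takes $O(\eta n\log\lambda)$ bits.

We assign labels block by block, within a block piece by piece, and within a piece in catalogue order. Two bit vectors mark the first label of each block and of each piece. A third marks the start of each description in their concatenation. Each has length $O(n)$ and $O(\eta n)$ ones, so by Lemma~\ref{lem:rrr} they take $O(\eta n\log\lambda)$ bits. In constant time we can pass from a label to its block, its piece, the description of that piece and its number in the piece, and back.

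Each cell stores the hash value of its trace, the digit vector of its bottom, and a pointer to its trie or its only block. A dictionary maps hash values to cells. Each block stores the number of its first piece and pointers to its cell and to the structures described below. These records take $O(n\log\lambda/\lambda^3)$ bits.

\subsection{From a Label to its Digits}

\begin{lemma}
\label{lem:unrank}
With $O(\eta n\log^2\lambda)$ additional bits, $h(x\cap Q)$ and $d(x)$ are obtained from the label of $x$ in $O(\log\lambda)$ time.
\end{lemma}
\begin{proof}
The hash value is stored with the cell of $x$.

Traverse the split tree of each block in depth-first order, and follow the digit vector of the bottom of the current interval. Consider a node with free set $F$ that is split on $p$. One child has the same bottom. Entering the other child adds $F\cap{\downarrow}p$ to the bottom, and leaving it removes this set. Each public element added or removed changes one digit by one. We record these changes in one list per block.

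An element that is free at a node is either free in a piece below it or used for a split in its subtree. By Theorem~\ref{th:cut}, the nodes at any given depth of the split trees thus produce $O(\eta n)$ changes. The lists have total length $O(\eta n\log\lambda)$, and Lemma~\ref{lem:changes} stores them in $O(\eta n\log^2\lambda)$ bits.

Each piece stores the number of changes made before it is visited. A list has $O(M^2)$ entries, so this takes $O(\log\lambda)$ bits. We can now retrieve the digit vector of the bottom of the piece of $x$ in $O(\log\lambda)$ time.

It remains to add, on each chain, the number of public free elements of the piece that belong to $x$. For one chunk, these numbers depend only on the description, the number of $x$ in the piece and the number of the chunk. One table lookup per chunk gives them. \qed
\end{proof}

\subsection{From Digits to a Piece}

\begin{lemma}
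\label{lem:rank}
With $O(\eta n\log\lambda)$ additional bits, the following are obtained from $h(z\cap Q)$ and $d(z)$ in $O(\log\lambda)$ time: the piece $\pi$ of $z$, and the set of public free elements of $\pi$ that belong to $z$.
\end{lemma}
\begin{proof}
The dictionary gives the cell of $z$. Suppose that this cell is large. All its free elements are public, so the code of $z$ is $d(z)$ minus the digit vector of the bottom of the cell.

We keep the non-root nodes of the truncated tries in a dictionary. The key of a node consists of its nearest proper ancestor at a chunk boundary (the root counts as one) and of the string of at most $\lambda/4$ bits that leads from there to the node. This takes $O(\lambda wbn/M)$ bits. We descend by whole chunks for as long as possible, and then do a binary search on the length of the prefix of the next chunk. After $O(\log\lambda)$ lookups we have the deepest stored node on the path of the code, which is the block of $z$.

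Each internal node of a split tree stores the address of its splitting element and pointers to its children. Each leaf stores the number of its piece. Pointers and numbers are relative to the block, so a node takes $O(\log\lambda)$ bits. Splitting elements are public and free in the cell. We can therefore use~(\ref{eq:test}) to descend to $\pi$ in constant time per level.

Finally, a lookup table indexed by the description of $\pi$, a chunk number and that chunk of $d(z)$ applies~(\ref{eq:test}) to all public free elements of $\pi$ on the chains of the chunk. It returns a mask of fewer than $\tau$ bits. We take the union of these $O(\log\lambda)$ masks. \qed
\end{proof}

\subsection{The Complete Query}

Let $z=x\cap y$. Lemma~\ref{lem:unrank} gives the hash values and digit vectors of $x$ and $y$. Theorem~\ref{th:sample} then gives $h(z\cap Q)$, $S^+$ and $S^-$.

On a chain of $S^+$ the prefix of $x$ is the shorter one, and on a chain of $S^-$ that of $y$ is. On any other chain, $x$ and $y$ contain the same elements of $Q$. Therefore
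$$d_c(z)=\begin{cases}d_c(x)&\text{if }C_c\in S^+,\\ d_c(y)&\text{if }C_c\in S^-,\\ \min(d_c(x),d_c(y))&\text{otherwise.}\end{cases}$$
We evaluate this chunk by chunk, with a lookup table indexed by two chunks and the corresponding $o(\lambda)$ bits of the two masks.

Lemma~\ref{lem:rank} now gives the piece $\pi$ of $z$ and the public free elements of $\pi$ that belong to $z$. By Lemma~\ref{lem:private}, an argument $x$ or $y$ that lies outside $\pi$ contains all private elements of $\pi$. So a private element of $\pi$ belongs to $z$ exactly when it belongs to each argument that lies in $\pi$. For such an argument, a lookup table gives the mask of the free elements of $\pi$ that it contains. We thus know all free elements of $\pi$ that belong to $z$. A last lookup gives the number of $z$ in $\pi$, and hence its label.

For $z=x\cup y$, we exchange the first two cases of the formula and replace the minimum by the maximum. By Lemma~\ref{lem:private}, a private element of $\pi$ then belongs to $z$ exactly when it belongs to some argument that lies in $\pi$. This solves Problem~1.

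Problem~2 follows, since $x\le y$ if and only if $x\cap y=x$. The distance in Problem~3 is $|x\triangle y|=|x|+|y|-2|x\cap y|$. To obtain cardinalities, each block stores the size of its bottom. Each piece stores, in $O(\log\lambda)$ bits, how much larger its own bottom is, and a lookup table supplies the remainder.

The total space is $\log D(n)+O(\eta n\log^2\lambda)$ bits. As $2/27>1/14$, the second term is $O(n/\log^{1/14}n)$. Every step of the construction is deterministic and takes time polynomial in $n$.

When $P$ is small, it is better to write the poset of each piece explicitly in place of its catalogue index. A free set with $f$ elements and at most $\tau$ ideals is a disjoint union of at most $\log\tau$ chains. We write their lengths in unary. For each ordered pair $(K,K')$ of these chains, the number of elements of $K'$ below an element of $K$ is nondecreasing along $K$, so these numbers take $|K|+|K'|$ bits. The poset thus takes $O(1+f\log\tau)$ bits, and we number its ideals in the lexicographic order of their masks. By Theorem~\ref{th:cut}, all the posets take $O((|P|+\eta n)\log\lambda)$ bits. Nothing else changes, and we use whichever version is smaller. This completes the proof of our main result.

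\begin{theorem}
\label{th:main}
Let $L$ be a distributive lattice with $n$ elements, and let $P$ be its poset of join-irreducible elements. In deterministic time polynomial in $n$, one can build a representation of $L$ that occupies
$$\min\{\log D(n),\ O(|P|\log\log n)\}+O(n/\log^{1/14}n)$$
bits and answers meet, join, order and distance queries in $O(\log\log n)$ worst-case time.
\end{theorem}

\end{document}
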